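# Typical growth in the Cauchy problem for the Anderson model, the KPZ equation and the Fermi–Pasta–Ulam threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzovkov's localization operator $H(z)$ gives the growth rate of the mean square amplitude in the Cauchy problem for the Anderson model. We determine the growth rate of a typical solution, that is, the largest Lyapunov exponent, at weak disorder and any energy $E\neq0$. In two dimensions we prove an explicit formula that is uniform in the width of the system, including infinite width. At infinite width we also obtain the moment exponents of all positive orders. In three dimensions we find an essential singularity with an explicit constant. In both cases disorder lowers the typical rate, although it raises the rate given by $H(z)$. The results also give the number of excited modes, and hence a quantitative analogue of the Fermi–Pasta–Ulam stochasticity threshold.

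## I. INTRODUCTION

In 1955 Fermi, Pasta and Ulam (FPU) asked how an excitation is shared among the modes of an anharmonic chain [1]. Three years later Anderson asked how a wave behaves in a random lattice [2]. Kuzovkov [3] related the two questions by reading one coordinate of the Schrödinger equation as time. The transverse modes then become stable and inverted oscillators coupled by the potential. Their second moments obey closed equations, which are solved by a *localization operator* $H(z)$. Its leading pole gives the growth rate of the mean square amplitude.

A mean square need not describe a single sample [4], and the second-moment exponents only bound the true Lyapunov exponents from above [5]. For the true exponents there are weak-disorder expansions on strips of fixed width [6,7], but their errors are not controlled as the width grows. Recent preprints establish pure point spectrum in two dimensions and absolutely continuous spectrum at weak disorder in higher dimensions [8]; these are statements about spectral type. We know of no result giving the leading disorder dependence of the typical growth rate in the thermodynamic limit for $D=2$ or $3$.

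Our purpose is to supply it. Put $p=D-1$ and consider

$$\psi_{n+1}(x)+\psi_{n-1}(x)+\sum_{|e|=1}\psi_n(x+e)+\varepsilon_n(x)\psi_n(x)=E\psi_n(x).\tag{1}$$

Here $x\in(\mathbb Z/W\mathbb Z)^p$ with $W\ge4$ even, or $x\in\mathbb Z^p$ ($W=\infty$). The potentials $\varepsilon=\sigma\omega$ are independent and identically distributed, with $\langle\omega\rangle=0$ and $\langle\omega^2\rangle=1$. We write $|\cdot|_r$ for norms in $x$ and $\|\cdot\|_r$ for norms over the disorder. For the point source $\psi_{-1}=0$, $\psi_0=\delta_0$, define

$$\gamma=\lim_{n\to\infty}\frac1n\langle\ln|\psi_n|_2\rangle,\qquad \Gamma_q=\lim_{n\to\infty}\frac1{qn}\ln\langle|\psi_n|_2^q\rangle .\tag{2}$$

Without disorder all these rates equal $\kappa$, where $2\cosh\kappa=|E|+2p$. The operator $H(z)$ determines $\Gamma_2$. Fix $E\ne0$ and let $\sigma\to0$. We prove three statements.

**(A)** *Let $D=2$. Let $\omega$ be bounded, or have a bounded density and a finite moment of order 20. Then, uniformly in $W\le\infty$,*

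$$\gamma=\kappa-\left[\frac{\sigma^2}{8W\sinh^2\kappa}+\frac{\sigma^4}{384\sinh^3\kappa}\right](1+o(1)).\tag{3}$$

*The largest Lyapunov exponent of the transfer matrices obeys the same formula, uniformly in finite $W$.* This covers uniform, Bernoulli and Gaussian disorder.

**(B)** *Let $D=2$, $W=\infty$ and $\omega$ be bounded. For every real $q>0$,*

$$\Gamma_q=\kappa+(q^2-1)\frac{\sigma^4}{384\sinh^3\kappa}+o(\sigma^4).\tag{4}$$

**(C)** *Let $D=3$ and $\omega$ be bounded. For $W=\infty$, and for all $W\ge W_0(\sigma)$, one has $\gamma<\kappa$ and*

$$\ln(\kappa-\gamma)=-\frac{16\pi\sinh\kappa}{\sigma^2}+O\!\left(\sigma^{-1}\ln^{1/2}(1/\sigma)\right).\tag{5}$$

A link between leading Lyapunov exponents, directed polymers and the Kardar–Parisi–Zhang (KPZ) equation is familiar from other extended systems [9,10]. The obstacle for Eq. (1) is that its transfer matrix has entries of both signs. We remove the signs by a change of variables that works inside the band as well as outside it.

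The resulting polymer has two internal states, so theorems on the standard lattice polymer do not apply directly. The closest ones are Nakashima's $\beta^4$ law [11] and the Berger–Lacoin law [12], since sharpened in [13]. We use coarse graining and change of measure as in [12–14], and the continuum limit method of [15]. The constants of the continuum equation, predicted by Kardar [16] and by Brunet and Derrida [17], are taken from the rigorous works quoted in Section III A.

The paper is arranged as follows. Section II constructs the polymer and connects it with $H(z)$. Section III proves (A) and (B), and Section IV proves (C). Section V returns to the FPU problem.

## II. ANDERSON MODEL AND DIRECTED POLYMER

### A. Cauchy problem and invariant cone

Multiply $\psi$ by $(-1)^{x_1+\dots+x_p}$ if $E>0$, and by $(-1)^n$ if $E<0$. Renaming $|E|$ as $E$, and changing the sign of $\varepsilon$ if necessary, we get

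$$\psi_{n+1}(x)+\psi_{n-1}(x)=(E+\varepsilon_n(x))\psi_n(x)+\sum_{|e|=1}\psi_n(x+e),\qquad E>0.\tag{6}$$

Set

$$\lambda=e^\kappa,\qquad \nu=1/\sinh\kappa,\qquad \beta=\sigma/(2\sinh\kappa).$$

Except in Section III D we assume

$$\varepsilon\ge-2E/3,\qquad\langle|\omega|^3\rangle\le b,\tag{H}$$

where the law of $\omega$ may depend on $\sigma$. Bounded potentials satisfy (H) for small $\sigma$. Statements about $\Gamma_q$ with $q>1$ assume bounded $\omega$. The constants $c,C$ do not depend on $\sigma$ or $W$.

Introduce the light-cone difference $\phi_n(x)=\psi_n(x)-\psi_{n-1}(x-e_1)$, as in d'Alembert's factorization of the wave operator. Equation (6) becomes

$$\begin{aligned}\phi_{n+1}(x)&=\phi_n(x+e_1)+(E+\varepsilon_n(x))\psi_n(x)+\sum_{i=2}^p\sum_\pm\psi_n(x\pm e_i),\\ \psi_{n+1}(x)&=\psi_n(x-e_1)+\phi_{n+1}(x).\end{aligned}\tag{7}$$

*All coefficients are now nonnegative.* On the states $s=(x,1),(x,2)$ define

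$$\rho_n(x,1)=\lambda^{-n}(1-\lambda^{-1})\psi_n(x),\qquad\rho_n(x,2)=\lambda^{-n-1}\phi_n(x).$$

Then (7) reads $\rho_{n+1}=\rho_nK_n$ with independent nonnegative matrices $K_n$. The total mass is

$$Z_n=\sum_s\rho_n(s)=\lambda^{-n}\sum_x[\psi_n(x)-\lambda^{-1}\psi_{n-1}(x)].\tag{8}$$

Summing (6) over $x$ gives

$$Z_{n+1}=Z_n+\beta(1+\lambda^{-1})\sum_x\omega_n(x)\rho_n(x,1).\tag{9}$$

Hence $P=\langle K_n\rangle$ is a Markov transition matrix, and (H) gives $K_n\ge P/3$.

We write $Z_n(\mu)$ when $\rho_0$ is the probability measure $\mu$, and $Z_n(s)$ when $\mu=\delta_s$. A point source at $x$ corresponds to $\mu_x=(1-\lambda^{-1})\delta_{(x,1)}+\lambda^{-1}\delta_{(x,2)}$. The only nonzero rows of $K_n-P$ are

$$(K_n-P)((x,1),\cdot)=\beta(1+\lambda^{-1})\,\omega_n(x)\,\mu_x .\tag{10}$$

For the point source, $0\le\phi_n\le\psi_n$, and $\psi_n$ occupies at most $(2n+1)^p$ sites. Thus $\lambda^nZ_n(\mu_0)$ agrees with each norm $|\psi_n|_r$ up to a polynomial factor.

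### B. Unperturbed dynamics

Let $S_n$ be the position of the chain $P$ on $\mathbb Z^p$; for finite $W$ take its projection. The free point-source solution is even in $x$, so the mean of $S_n$ stays bounded and the drift is zero. The internal state is an irreducible two-state chain. Adding a suitable function of it to $S_n$ therefore gives a martingale with bounded increments. By Azuma's inequality,

$$\mathrm{Prob}\Big(\max_{i\le n}|S_i-S_0|\ge r\Big)\le Ce^{-cr^2/n}.\tag{11}$$

Define $g^\mu_n(x)=(1+\lambda^{-1})(\mu P^n)(x,1)$ and $g_n=g_n^{\mu_0}$. Let $\hat\mu$ be the Fourier transform of the spatial marginal of $\mu$. For $k\in[-\pi,\pi]^p$,

$$\big|\hat g_n^\mu(k)-\hat\mu(k)e^{-\nu n|k|^2/2}\big|\le C|k|e^{-cn|k|^2}+Ce^{-cn}.\tag{12}$$

It suffices to check this for the two states at the origin. We have $g^\mu_n=(1-\lambda^{-2})\lambda^{-n}\psi_n$, with $\psi_n$ the free solution. Put $2\cosh\kappa_k=\mathcal L(k)=E+2\sum_i\cos k_i$. Then

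$$\hat\psi_n=\chi_n\hat\psi_0-\chi_{n-1}\hat\psi_{-1},\qquad\chi_n=\sinh((n+1)\kappa_k)/\sinh\kappa_k .$$

Near $k=0$ we have $\kappa_k=\kappa-\nu|k|^2/2+O(|k|^4)$. By (8), the coefficient of $e^{n\kappa_k}$ in $\hat\psi_n$ is $(1-\lambda^{-2})^{-1}+O(|k|)$. Since $E>0$, the function $|\mathcal L|$ attains its maximum only at $k=0$. Away from that point $\lambda^{-n}\chi_n$ is therefore exponentially small. This proves (12).

Parseval's identity now gives

$$|g_n^\mu|_2^2\le C[(n+1)^{-p/2}+W^{-p}],\qquad |g_n|_2^2=\frac1{4\pi\nu n}+O(n^{-3/2})\quad(p=2,\ W=\infty).\tag{13}$$

### C. Lyapunov exponents and finite blocks

We have $Z_{n+N}(\mu)=Z_n(\mu)\,Z'_N(\rho_n/Z_n)$, where $Z'$ is an independent copy. Let $a_N$ and $\bar a_N$ be the infimum and supremum of $\langle\ln Z_N(\mu)\rangle$ over $\mu$. By concavity the infimum is attained at a single state. The sequence $a_N$ is superadditive and nonincreasing. Likewise, $\min_s\langle Z_N(s)^q\rangle$ is supermultiplicative for $q\le1$, and $\max_s\langle Z_N(s)^q\rangle$ is submultiplicative for $q\ge1$.

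Both internal states and the point source have the same rates. Indeed, $\mu_0$ charges both states, and each row of $K_0$ dominates $c\mu_y$ for some $y$. The limits (2) therefore exist. With $G_q=e^{qN(\Gamma_q-\kappa)}$, they satisfy

$$a_N\le N(\gamma-\kappa)\le\bar a_N,\tag{14}$$

$$G_q\ge\min_s\langle Z_N(s)^q\rangle\quad(q\le1),\qquad G_q\le\max_s\langle Z_N(s)^q\rangle\quad(q\ge1).\tag{15}$$

Jensen's inequality gives $\gamma\le\Gamma_q$, and clearly $\Gamma_1=\kappa$.

For finite $W$, some power of $P$ has only positive entries. Since $K_n\ge P/3$, the rate $\gamma$ is then the largest Lyapunov exponent. For bounded $\omega$ and any $W$, changing one layer changes $\ln Z_n$ by a bounded amount. Azuma's inequality and the Borel–Cantelli lemma then give $n^{-1}\ln|\psi_n|_2\to\gamma$ almost surely.

We also need bounds opposite to (15). Divide the cross-section into cells with sides between $\ell$ and $2\ell$. Let $Z_N(\mu,B)$ be the mass ending in the cell $B$. A star on $\sup$ or $\inf$ restricts $\mu$ to be supported in one cell.

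For $q<1$, split the paths according to their cells at times $N,2N,\dots$ and use $(\sum z_i)^q\le\sum z_i^q$. For cells farther than $r\ell$ from the starting one, use $\langle Z^q\rangle\le\langle Z\rangle^q$ and (11). For any integer $r\ge1$ this gives

$$G_q\le Cr^p\,{\sup}^*\langle Z_N(\mu)^q\rangle+C\sum_{i\ge r}i^{p-1}e^{-cqi^2\ell^2/N}\qquad(q<1).\tag{16}$$

For $q>1$, keep only the heaviest cell after each block. This gives

$$G_q\ge{\inf}^*\big\langle\max_BZ_N(\mu,B)^q\big\rangle .\tag{17}$$

### D. Second moments and the localization operator

Expanding the product of the $K_n$ by means of (10), we find $Z_N(\mu)=1+\sum_{j\ge1}Z_N^{(j)}$, where

$$Z_N^{(j)}=\beta^j\!\!\sum_{0\le n_1<\dots<n_j<N}\ \sum_{x_1,\dots,x_j}g^\mu_{n_1}(x_1)\,\omega_{n_1}(x_1)\prod_{i=2}^jg_{n_i-n_{i-1}-1}(x_i-x_{i-1})\,\omega_{n_i}(x_i).\tag{18}$$

Distinct monomials are orthogonal. Put $Q_N^\mu(t)=\beta^2\sum_{n<N}e^{-t(n+1)}|g_n^\mu|_2^2$ and $Q_N=Q_N^{\mu_0}$. For every $t\ge0$,

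$$\|Z_N^{(j)}\|_2^2\le e^{tN}Q_N^\mu(t)\,Q_N(t)^{j-1}.\tag{19}$$

For bounded $\omega$ we also use hypercontractivity [18]: a multilinear polynomial $f$ of degree $j$ satisfies $\|f\|_q\le C_q^{\,j}\|f\|_2$.

The function $Q_\infty$ contains the solution of Ref. [3]. The identity

$$\sum_{n\ge0}\chi_n^2z^{-n-1}=\frac{z+1}{z-1}\,\frac1{(z+1)^2/z-\mathcal L^2}$$

turns the localization operator defined there into

$$1/H(\lambda^2e^t)=1-Q_\infty(t).\tag{20}$$

A root $t>0$ of $Q_\infty(t)=1$ gives $\Gamma_2=\kappa+t/2$. For $D=3$ and $W=\infty$, (13) yields

$$\ln(\Gamma_2-\kappa)=-4\pi\nu/\beta^2+O(1),\qquad 4\pi\nu/\beta^2=16\pi\sinh\kappa/\sigma^2.\tag{21}$$

### E. From second moments to the logarithm

A stopping argument of Khas'minskii's type shows that, for $\beta\le1/2$,

$$\sup_\mu\langle Z_N(\mu)^2\rangle\le R\quad\Longrightarrow\quad\sup_\mu\|\ln Z_N(\mu)\|_2\le CR^3 .\tag{22}$$

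To prove it, write $Z_{n+1}/Z_n=1+\eta_n$. Then $\eta_n\ge-2/3$. Given the past, $\eta_n$ has mean zero and variance

$$v_n=\beta^2(1+\lambda^{-1})^2\sum_x\rho_n(x,1)^2/Z_n^2\le1.\tag{23}$$

For $\eta\ge-2/3$ we have $|\ln(1+\eta)|\le3|\eta|$ and $|\ln(1+\eta)-\eta|\le C\eta^2$. Put $V_n=\sum_{i<n}v_i$. Splitting $\ln Z_N$ into its martingale and drift parts gives $\langle(\ln Z_N)^2\rangle\le C\langle V_N+V_N^2\rangle$.

Let $\tau$ be the first time at which $Z_n\le1/2$. Optional stopping gives $1\le\frac12+\sqrt{R\,\mathbb P(\tau>N)}$, so $\mathbb P(\tau>N)\ge1/(4R)$. The sum $\sum_{n<N}Z_n^2v_n$ has mean at most $R$, so it exceeds $8R^2$ with probability at most $1/(8R)$. Consequently, for every initial measure,

$$\mathbb P(V_N\le32R^2)\ge1/(8R).$$

Restart the Markov chain $\rho_n/Z_n$ when $V_n$ first exceeds $y$. We obtain

$$\mathbb P(V_N>y+32R^2+1)\le\Big(1-\frac1{8R}\Big)\mathbb P(V_N>y).$$

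Thus $\langle V_N^2\rangle\le CR^6$, which proves (22).

For comparison with low dimensions, take $D\ge4$, $W=\infty$ and small $\sigma$. By (13) and (19), $R$ can be chosen independent of $N$. Then (14) and (22) give $\gamma=\kappa$. This is the usual square-integrable phase of a directed polymer [19].

## III. THE TWO-DIMENSIONAL CASE

### A. Continuum limit

Let $p=1$ and put

$$\ell=\nu/\beta^2,\qquad N_0=\nu/\beta^4,\qquad\Delta=\frac{\beta^2}{2W}+\frac{\beta^4}{24\nu}.$$

The bracket in (3) is $\Delta$. For $A\ge1$, (13) gives $Q_N^\mu(A\Delta)\le CA^{-1/2}$. Take $A$ large in (19), and use hypercontractivity when $q>2$. Then

$$\|Z_N^{(j)}\|_2\le2^{-j}e^{CN\Delta},\qquad\|Z_N(\mu)\|_q\le2e^{C_qN\Delta}.\tag{24}$$

By (22) and (24), $\ln Z_N$ and the powers $Z_N^q$ used below are uniformly integrable when $N\Delta$ is bounded.

Let $\mathcal Z(t,y|t',x)$ be the propagator of the Itô equation $\partial_t\mathcal Z=\frac12\partial_y^2\mathcal Z+\xi\mathcal Z$, with space-time white noise $\xi$. The space is a circle of length $L$, or the line if $L=\infty$. Let $h_t$ be the heat kernel and let $\mathcal Z_T(\mu)=\iint\mathcal Z(T,y|0,x)\,\mu(dx)\,dy$. As $\sigma\to0$, the following limits hold in distribution.

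(i) Suppose $W/\ell\to L\in(0,\infty]$ and the initial spatial marginals, rescaled by $\ell$, converge weakly to $\mu$. Then $Z_N\to\mathcal Z_T(\mu)$ for $N=\lfloor TN_0\rfloor$.

(ii) Suppose $W/\ell\to0$ and $N=\lfloor W/\beta^2\rfloor$. Then $Z_N\to e^{\zeta-1/2}$ for arbitrary initial measures, where $\zeta$ is standard normal.

By (24), we may truncate (18) at a fixed order. Put $\|g\|_*^2=\beta^2\sum_{n<N}|g_n|_2^2$. Each term of (18) is multilinear in its $j$ kernels, and its $L^2$ norm is at most the product of their $*$-norms. We may therefore replace the kernels by approximations in this norm.

In case (i), let $F(t,y)$ be continuous with compact support in $t>0$, and put $F_n^\sigma(x)=\ell^{-1}F(n/N_0,x/\ell)$. For finite $L$, use $W/L\sim\ell$ in this rescaling. Equations (12) and (13), Parseval's identity and dominated convergence give

$$\|g^{\mu_\sigma}-F^\sigma\|_*^2\to\int_0^T\!\!\int|h_t*\mu-F|^2\,dy\,dt,$$

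where $\mu_\sigma$ denotes the initial measure. So every kernel can be replaced by some $F^\sigma$ with arbitrarily small error.

After this replacement, approximate the product of the kernels by a step function on a fixed space-time grid. Each term becomes a fixed polynomial in the sums of $\omega/\sqrt{N_0\ell}$ over finitely many rectangles. By (H) and Lyapunov's central limit theorem, these sums converge jointly to integrals of white noise. Removing the approximations gives the Wiener series of $\mathcal Z_T(\mu)$.

In case (ii), (12) gives

$$\|g^\mu-1/W\|_*^2\le\frac{C\beta^2}W\Big(1+\sum_{k\ne0}k^{-2}\Big)\le C\beta^2W\to0 .$$

With every kernel replaced by $1/W$, the series sums to $\prod_{n<N}\big(1+\frac\beta W\sum_x\omega_n(x)\big)$. The variances of the factors add up to $1+o(1)$, so the product converges to $e^{\zeta-1/2}$. This proves (i) and (ii).

We shall use four known properties of the continuum equation.

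1. On the line, $\mathcal Z$ is continuous and strictly positive, has mean $h$, obeys the semigroup identity, and is independent over disjoint time intervals. At fixed times, the law of the field $\mathcal Z/h$ is invariant under separate shifts of its two spatial arguments. Its supremum over a compact set has all moments [20].

2. On the line, for every $q>0$ [21],
$$\mathcal M_q(T):=\langle\mathcal Z(T,0|0,0)^q\rangle=\exp[(q^3-q)T/24+o(T)].\tag{25}$$

3. On the line, the lower tail of $T^{-1/3}[\ln\mathcal Z(T,0|0,0)+T/24]$ decays at least exponentially, uniformly for large $T$ [22]. In particular,
$$\langle\ln\mathcal Z(T,0|0,0)\rangle\ge-T/24-CT^{1/3}.\tag{26}$$

4. On a circle,
$$T^{-1}\ln\mathcal Z_T(\mu)\to-\frac1{2L}-\frac1{24}\tag{27}$$
in probability for every $\mu$. The means also converge when $\mu$ is a point mass [23,24].

### B. Generalized Lyapunov exponents

We first show that on the line, uniformly over probability measures $\mu$ on $[0,2]$,

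$$\langle\mathcal Z_T(\mu)^q\rangle=\exp[(q^3-q)T/24+o(T)].\tag{28}$$

Let $Y_{ij}$ be the integral of $\mathcal Z(T,y|0,x)$ over $x\in[i,i+1]$ and $y\in[j,j+1]$, and let $Y=Y_{00}$. For $T\ge1$, shift invariance gives

$$\langle Y_{ij}^q\rangle\le Ce^{-q(i-j)^2/4T}\langle Y^q\rangle.$$

Separate one unit of time at each end of $\mathcal Z(T+2,0|0,0)$. Bound the two end factors below by their minima on $[0,1]$. Bound them above by their maxima on the unit intervals, whose moments decay like $e^{-ci^2}$. Independence gives

$$c\langle Y^q\rangle\le\mathcal M_q(T+2)\le C\langle Y^q\rangle .$$

Let $q\le1$. Apply Jensen's inequality once to the measure $h_T(y-x)\mu(dx)dy$, and once to the noise in the first unit of time. This gives

$$\langle\mathcal Z_T(\mu)^q\rangle\ge(2\pi T)^{q/2}\mathcal M_q(T),$$

$$\langle\mathcal Z_{T+1}(\mu)^q\rangle\le\langle\mathcal Z_T(h_1*\mu)^q\rangle\le C\sum_{i,j}e^{-cqi^2}\langle Y_{ij}^q\rangle\le C\sqrt T\,\langle Y^q\rangle .$$

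For $q\ge1$ both Jensen inequalities reverse, and $\mathcal Z_T(h_1*\mu)\ge cY$. Together with (25), these bounds prove (28).

Now suppose $W/\ell\to\infty$. In (15)–(17) take $N=\lfloor TN_0\rfloor$ and $r=T^2$, with $T$ a large integer. The sum in (16) is $O(e^{-cT^3})$.

For $q>1$, consider the mass ending farther than $r\ell$ from the starting cell. Its mean is $O(e^{-cT^3})$ by (11), and its $L^{2q}$ norm is at most $2e^{CT}$ by (24). By Hölder's inequality its $L^q$ norm is below $\frac12\le\frac12\|Z_N\|_q$ for large $T$. The remaining mass lies in $O(T^2)$ cells, so (17) gives

$$G_q\ge(CT^2)^{-q}\,{\inf}^*\langle Z_N(\mu)^q\rangle .$$

Thus $G_q$ is bounded on both sides by block moments, up to powers of $T$. Let $\sigma\to0$, using (i), uniform integrability and the compactness of the set of probability measures on $[0,2]$. Then let $T\to\infty$ and use (28). We arrive at

$$N_0(\Gamma_q-\kappa)\to(q^2-1)/24\qquad\text{whenever }W/\ell\to\infty .\tag{29}$$

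This proves (B).

### C. Typical exponent at arbitrary width

We show that under (H), uniformly in $W$,

$$\gamma-\kappa=-(1+o(1))\Delta,\qquad a_n\ge-(1+o(1))\,n\Delta\quad\text{if }n\Delta\to\infty.\tag{30}$$

It suffices to consider sequences along which $W/\ell\to L\in[0,\infty]$.

*Case $L=0$.* By (ii), both $a_N$ and $\bar a_N$ tend to $-1/2$, while $N\Delta\to1/2$.

*Case $0<L<\infty$.* Here $N_0\Delta\to1/(2L)+1/24$. By (i), $a_N\to\langle\ln\mathcal Z_T(\delta_0)\rangle$. The functional $\langle\ln\mathcal Z_T(\mu)\rangle$ is concave and translation invariant, so the uniform measure maximizes it. By compactness, this maximum bounds $\limsup\bar a_N$. Now let $T\to\infty$ and apply (27). Convergence in probability suffices for the upper bound, because $\mathbb P(\ln\mathcal Z_T>y)\le e^{-y}$.

*Case $L=\infty$.* Here $N_0\Delta\to1/24$. By (i), Jensen's inequality and (26),

$$\lim a_N=\langle\ln\mathcal Z_T(\delta_0)\rangle\ge-T/24-CT^{1/3}.$$

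For the upper bound use $\gamma\le\Gamma_q$ and (29), and then let $q\to0$.

In each case (14) gives the first part of (30). The second part follows from $a_n\ge\lceil n/N\rceil a_N$. This proves (A) for bounded potentials.

### D. Unbounded potentials

Now let $\omega$ have a bounded density and a finite moment of order 20. Some coefficients in (7) may be negative, and we must control cancellations. Put

$$w=\max(|E+\varepsilon|,E/2),\qquad E'=\langle w\rangle,\qquad\varepsilon'=Ew/E'-E .$$

We have $0\le w-E-\varepsilon\le2|\varepsilon|\mathbf 1_{\varepsilon<-E/2}$. Hence $0\le E'-E\le C\sigma^{20}$ and $\|\varepsilon'-\varepsilon\|_3=o(\sigma)$. The potential $\varepsilon'$ is centred and satisfies (H), so (30) applies to its solution $\psi'$.

By (7), each entry of the $n$-step transfer matrix is a polynomial of degree at most $n$ in the variables $E+\varepsilon$, with nonnegative coefficients. Its modulus is therefore at most $(E'/E)^n$ times the corresponding primed entry. So $\gamma$, and the largest exponent for finite $W$, are at most $\gamma'+O(\sigma^{20})$. This is the upper bound in (3).

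For the lower bound put $\Phi(n)=\langle\ln|\psi_n|_\infty\rangle$. The bounded density gives $\langle\ln|\varepsilon-t|\rangle\ge\ln\sigma-C$ for every $t$. It also bounds the $L^2$ norm of the negative part of $\ln|\varepsilon-t|$ by $C\ln(1/\sigma)$.

We have $|\psi_{n+1}(0)|=|\psi_n(0)|\,|\varepsilon_n(0)-t_n|$, with $t_n$ determined by earlier layers. Also $\psi_n'(0)\ge(E/3)^n$ and $\langle|\psi'_n|_1\rangle\le C\lambda^n$. It follows that both $\ln|\psi_n|_\infty$ and $\ln|\psi'_n|_\infty$ have $L^2$ norm at most $Cn\ln(1/\sigma)$.

Let $y$ maximize $|\psi_n(y)|$; it depends only on the layers before $n$. The vector $\psi_{n+m+1}$ is affine in $\varepsilon_n(y)$, with slope $\psi_n(y)\psi^*_m$. Here $\psi^*$ is the independent solution with a point source at $(n+1,y)$. Evaluate at a point where $|\psi_m^*|$ is largest, and average over $\varepsilon_n(y)$ first. This gives

$$\Phi(n+m+1)\ge\Phi(n)+\Phi(m)+\ln\sigma-C .$$

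So the limit $\gamma$ exists, and

$$\gamma\ge\frac{\Phi(N)+\ln\sigma-C}{N+1}.\tag{31}$$

Take $N=\lceil\sigma^{-5}\rceil$. Only $O(N^2)$ sites influence $\psi_N$. With probability $1-O(\sigma^{10})$ none of them has $\varepsilon<-E/2$, and then $\psi_N\ge\psi_N'$. Apply the Cauchy–Schwarz inequality on the complementary event, and apply (30) to $\psi'$. We get

$$\Phi(N)\ge\kappa N-(1+o(1))N\Delta-C\ln N-CN\sigma^5\ln(1/\sigma).$$

Since $\Delta\ge c\sigma^4$, (31) gives the lower bound in (3). The largest exponent is at least $\gamma$, so (A) is proved.

## IV. THE THREE-DIMENSIONAL CASE

### A. Upper bound on $\kappa-\gamma$

Let $p=2$, $W=\infty$ and $\omega$ be bounded. Take the largest $N$ with $Q_N(0)\le1-\beta^2$. By (13), $\ln N=4\pi\nu/\beta^2+O(1)$ and $Q_N^\mu(0)\le C$. Hence (19) gives $\langle Z_N(\mu)^2\rangle\le C\beta^{-2}$. Equations (14) and (22) yield

$$\kappa-\gamma\le C\beta^{-6}e^{-4\pi\nu/\beta^2}.\tag{32}$$

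### B. Lower bound on $\kappa-\gamma$

We show that $Z_N$ is typically small on a slightly longer time scale. As in [12,13], we construct a polynomial in the potentials that distinguishes $\mathbb P$ from the weighted law $\tilde{\mathbb P}=Z_N(\mu)\mathbb P$. With a large constant $A$, put

$$j=\lceil\beta^{-1}\ln^{1/2}(1/\beta)\rceil,\qquad u=\lceil e^{4\pi\nu/\beta^2+Aj}\rceil,\qquad M=ju,$$

$$m=\lceil e^{Aj}\rceil,\qquad N=mM,\qquad d=\sqrt M\ln^2N .$$

Distances are measured in the maximum norm. Let $\mu$ be supported within distance $2\sqrt N$ of the origin, and let $\Lambda$ be the square of radius $\sqrt{N/\beta}$.

Let $\bar g_n(x)$ be $g_n(x)$ restricted to $n<u$ and $|x|\le d$. By (11) and (13),

$$\theta:=\beta^2\sum_n|\bar g_n|_2^2=1+\beta^2\Big[\frac{Aj}{4\pi\nu}+O(1)\Big].$$

For $A\ge30\pi\nu$ and small $\beta$, this gives $\theta^{j-1}\ge\beta^{-6}$.

Define $f_x$ by the right side of (18), with $g^\mu_{n_1}(x_1)$ replaced by $\mathbf 1_{n_1<u,\,x_1=x}$ and every other kernel replaced by $\bar g$. It involves only layers $n<M$ and sites within distance $(j-1)d$ of $x$. The $f_x$ are centred and mutually orthogonal, and

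$$\langle f_x^2\rangle=\alpha:=\beta^2u\,\theta^{j-1},\qquad\langle Z_M(s)f_x\rangle=\beta^2\theta^{j-1}\sum_{n<u}g_n^{\delta_s}(x).$$

Put $f=\sum_{x\in\Lambda}f_x$. If $s$ lies at least $d$ inside $\Lambda$, then (11) and (12) give

$$\langle Z_M(s)f\rangle\ge3\alpha/4.\tag{33}$$

We claim that for every state $s$,

$$\langle Z_M(s)f^2\rangle\le3|\Lambda|\alpha .\tag{34}$$

Write $f=f_{\rm near}+f_{\rm far}$, where $f_{\rm near}$ contains the $x$ within distance $jd$ of $s$.

The weights of paths that stay within distance $d$ of $s$ are independent of $f_{\rm far}$. The other paths have total mean weight at most $Ce^{-c\ln^4N}$, while $|f_{\rm far}|\le|\Lambda|(Cu)^j\le e^{C\ln^2N}$. Therefore

$$\langle Z_Mf_{\rm far}^2\rangle\le|\Lambda|\alpha+o(1).$$

Each term of $f_{\rm near}^2$ involves at most $2j$ potentials, so it is orthogonal to $Z_M^{(i)}$ for $i>2j$. Since $\beta^2\ln N$ is bounded, (13) and (19) bound the $L^2$ norm of the remaining part of $Z_M$ by $C^j$. The Cauchy–Schwarz inequality and hypercontractivity give

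$$\langle Z_Mf_{\rm near}^2\rangle\le C^j\|f_{\rm near}\|_4^2\le C_1^{\,j}M(\ln N)^6\alpha .$$

For small $\beta$, the constant $C_1$ does not depend on $A$. If $e^A>2C_1$, the right side is $o(|\Lambda|\alpha)$. This proves (34).

Now let $X$ be the sum of the $m$ translates of $f$ to the time slabs $[iM,(i+1)M)$. Under $\mathbb P$ it has mean zero and variance $m|\Lambda|\alpha$.

Realize $\tilde{\mathbb P}$ as the marginal of the joint law $\mu(s_0)\prod_{n<N}K_n(s_n,s_{n+1})\,\mathbb P(d\omega)$ of a path and the potentials. Given the earlier slabs and the path up to time $iM$, the potentials of slab $i$ have density $Z_M(s_{iM})$, translated in time. By (34), $X$ minus the sum of the conditional means has second moment at most $3m|\Lambda|\alpha$.

Under this joint law the path itself is the chain $P$. By (11), it stays at least $d$ inside $\Lambda$ with probability $1-o(1)$. On that event the conditional means add up to at least $3m\alpha/4$, by (33). Finally,

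$$\frac{|\Lambda|}{m\alpha}\le\frac{Cj}{\beta^3\theta^{j-1}}\le Cj\beta^3\to0 .$$

For $\mathcal A=\{X\ge m\alpha/2\}$, Chebyshev's inequality therefore gives $\mathbb P(\mathcal A)\to0$ and $\tilde{\mathbb P}(\mathcal A^c)\to0$. Hence, uniformly in $\mu$,

$$\langle Z_N(\mu)^{1/2}\rangle\le\mathbb P(\mathcal A)^{1/2}+\tilde{\mathbb P}(\mathcal A^c)^{1/2}\to0 .$$

Use (16) with $q=1/2$, $\ell=\sqrt N$ and a large fixed $r$. It gives $G_{1/2}\le1/2$ for small $\beta$, and so

$$\kappa-\gamma\ge\kappa-\Gamma_{1/2}\ge1/N=\exp[-4\pi\nu/\beta^2-O(j)].\tag{35}$$

Equations (32) and (35) prove (5). Both use blocks of at most $N$ steps, which cannot wrap around a torus with $W>10N$. They therefore hold for all such $W$ as well, and (C) is proved.

## V. FPU MODE SPREADING VS LYAPUNOV EXPONENTS

### A. Number of excited modes

In the FPU problem, thermalization is measured by the number of modes that share the excitation. Here the amplitudes grow, so we compare each mode with the strongest one:

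$$\mathcal N_n=\frac{\sum_k|\hat\psi_n(k)|^2}{\max_k|\hat\psi_n(k)|^2}.$$

Let $\omega$ be bounded and $\sigma$ small. Since $\psi_n\ge0$, Parseval's identity gives $\mathcal N_n=W^pI_n$, where $I_n=|\psi_n|_2^2/|\psi_n|_1^2$. Thus $I_n$ is the excited fraction of the Brillouin zone, and it remains meaningful for $W=\infty$.

We relate $I_n$ to $\gamma$ by the overlap argument of polymer theory [25]. Put $y_n=|\psi_n|_1/|\psi_{n-1}|_1$. By (7), $y_n\ge1$. Summing (6) over $x$ gives $y_{n+1}=\lambda+\lambda^{-1}-1/y_n+O(\sigma)$, and hence

$$|y_{n+1}-\lambda|\le\lambda^{-1}|y_n-\lambda|+C\sigma.$$

So $y_n=\lambda+O(\sigma)$ for large $n$. Equations (8) and (23) then give $v_n=\beta^2I_n(1+O(\sigma))$.

Since $|\eta_n|\le C\sigma$, the conditional mean of $\ln(1+\eta_n)$ is $-\frac12v_n(1+O(\sigma))$. The martingale part of $\ln Z_n$ is $o(n)$ almost surely. Therefore, almost surely, every limit point $\bar I$ of the time averages of $I_n$ satisfies

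$$\bar I=2\beta^{-2}(\kappa-\gamma)(1+O(\sigma)).\tag{36}$$

### B. Stochasticity threshold and dimension

For $D=2$, Eqs. (3) and (36) give the time-averaged number of excited modes, uniformly in $W$:

$$\bar{\mathcal N}=\Big(1+\frac{W\sigma^2}{48\sinh\kappa}\Big)(1+o(1)).\tag{37}$$

For $\sigma^2\ll1/W$ the excitation is locked in one mode, the most unstable one. For $\sigma^2\gg1/W$ it occupies a number of modes proportional to $W$. The analogue of the stochasticity threshold is thus a crossover at $\sigma^2=48\sinh\kappa/W$, and it vanishes in the thermodynamic limit.

For $D=3$ and $W=\infty$, the excited fraction is positive at every small $\sigma>0$, with $\sigma^2\ln\bar I\to-16\pi\sinh\kappa$. For $D\ge4$ and $W=\infty$ it is zero at small $\sigma$. This gives a meaning for individual samples to the special dimension $D_0=4$ that Ref. [3] read off from $H(z)$.

## VI. CONCLUSION

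At weak disorder the pole of $H(z)$ has the scale of the typical correction but the opposite sign. At infinite width, $\gamma-\kappa\sim-\frac13(\Gamma_2-\kappa)$ in two dimensions. In three dimensions, (5) and (21) give $\ln(\kappa-\gamma)\sim\ln(\Gamma_2-\kappa)$. Formula (3) joins perturbation theory at fixed width to the thermodynamic limit, and (37) makes the FPU analogy quantitative.

These results concern the largest Lyapunov exponent. The localization length is governed by the smallest positive one, so they do not decide whether states are extended. The band centre $E=0$ is excluded, because the positivity in (7) fails there. In three dimensions we have not reached the precision up to constant factors that is now known for the standard polymer [13].
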